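\documentclass{elsarticle}

\usepackage{hyperref}
\usepackage{mathtools,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newdefinition{rmk}{Remark}

\newcommand{\norm}[1]{\Vert #1 \Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\journal{}

\begin{document}

\begin{frontmatter}

\title{Finite-time blow-up and the critical diffusion exponent in a fully parabolic repulsive chemotaxis-consumption system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the repulsive chemotaxis-consumption system
\begin{align*}
\partial_t u &= \nabla \cdot ((1+u)^{m-1} \nabla u) + \nabla \cdot (u \nabla v), \\
\tau\partial_t v &= \Delta v - uv,
\end{align*}
with a no-flux condition for \(u\) and a Dirichlet or Neumann condition for \(v\). For every \(m\in(0,1)\) and every \(\tau>0\), we construct solutions that blow up in finite time. The domain may be any smooth bounded domain if \(2\le n\le6\), or a ball of any dimension \(n\ge2\). Both the mass and the signal may be arbitrarily small. The singularity is asymptotically self-similar and forms at a prescribed point or on a prescribed sphere, where the signal has a positive limit. The range of \(m\) is sharp: for \(m\ge1\), all solutions of the Neumann problem with small signal are global and bounded.
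\end{abstract}

\end{frontmatter}

\section{Introduction}

Cells that move along the gradient of a substance which they also consume are commonly described by systems of the form
\begin{equation}\label{general}
\begin{split}
\partial_t u &= \nabla\cdot(D(u)\nabla u)-\nabla\cdot(uS(u,v)\nabla v),\\
\tau\partial_t v&=\Delta v-uv,
\end{split}
\end{equation}
where \(u\) is the cell density and \(v\) is the signal concentration \cite{KS,Tuval}. Since \(v\) is bounded by the maximum principle, it is a basic question whether such systems can form singularities at all; see the survey \cite{LW}.

For attraction, \(S=1\), the known results mostly assert regularity. In the Neumann problem with \(D=1\) and \(\tau=1\), Tao \cite{Tao} proved boundedness for small signals, and Tao and Winkler \cite{TWev} treated large data, classically for \(n=2\) and in a weak sense for \(n=3\). Shi, Wang and Yang \cite{SWY} recently obtained global classical solutions for large data in all dimensions. For \(D(u)=(1+u)^{m-1}\), radial solutions of the parabolic-elliptic Dirichlet problem are bounded if \(m>0\) and may blow up if \(m<0\); see \cite{Win26} and the references there.

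Repulsion, \(S<0\), favors aggregation, because the cells move toward places where they have already depleted the signal. With \(D(u)=(1+u)^{m-1}\), finite-time blow-up for \(m<1\) was found by Wang and Winkler \cite{WW} when \(S=-1/v\), and by Ahn and Winkler \cite{AW} when \(S=-1\) and \(n=2\). Zeng and Li \cite{ZL} proved a planar result for superlinear sensitivities. For \(S=-1\) and \(n\ge3\), Ahn, Kang and Kim \cite{AKK} proved that radial solutions are bounded if \(m>1\), or if \(m=1\) and the boundary signal is small. They also showed that a large boundary signal causes blow-up if \(m<2/n\), in finite time when \(n=3\), and asked whether blow-up can occur for \(m\in[2/n,1)\).

All these blow-up results concern radial solutions of the parabolic-elliptic system, \(\tau=0\), with signal supplied through the boundary. In the repulsive case their proofs use pointwise information on \(\nabla v\) that comes from the radial elliptic equation, and this is lost when \(\tau>0\). For systems with signal production, the passage to \(\tau>0\) was made with a Lyapunov functional \cite{Win13,CS}, and no such functional is known here. To our knowledge, blow-up has not been established for the fully parabolic repulsive system, for an isolated system without signal supply, or in a general domain.

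This paper treats all three situations, in the whole range \(0<m<1\). Let \(\Omega\subset\R^n\), \(n\ge2\), be a bounded domain with smooth boundary. We consider
\begin{equation}\label{main}
\begin{cases}
\partial_t u=\nabla\cdot(D(u)\nabla u)+\nabla\cdot(u\nabla v),&x\in\Omega,\ t>0,\\
\tau\partial_t v=\Delta v-uv,&x\in\Omega,\ t>0,\\
u(\cdot,0)=u_0,\quad \tau v(\cdot,0)=\tau v_0,&x\in\Omega,\\
\nu\cdot(D(u)\nabla u+u\nabla v)=0,&x\in\partial\Omega,\ t>0,
\end{cases}
\end{equation}
with \(D(u)=(1+u)^{m-1}\), \(m>0\), and with one of the boundary conditions
\begin{align}
v&=M>0\quad\text{on }\partial\Omega,&&\text{where }\tau\ge0,\tag{D}\label{D}\\
\partial_\nu v&=0\quad\text{on }\partial\Omega,&&\text{where }\tau>0.\tag{N}\label{N}
\end{align}
We assume that
\begin{equation}\label{data}
u_0,v_0\in C^\infty(\overline\Omega)\text{ are positive, and \(v_0\) satisfies the boundary condition.}
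\end{equation}
If \(\tau=0\), all conditions on \(v_0\) are to be omitted.

We use the following standard local theory. For \(\tau>0\) it is contained in Amann's results on triangular systems \cite[Sections 14 and 15]{Amann}. For \(\tau=0\) it follows from the usual fixed point and compactness arguments; see \cite[Section 2]{Win26}, where neither the sign of the taxis term nor radial symmetry is essential.

\begin{proposition}\label{local}
Assume \eqref{data}, and \eqref{D} or \eqref{N}, and let \(p>n\). Then \eqref{main} has a unique maximal classical solution with \(u,v\in C([0,T_{max});W^{1,p}(\Omega))\). It is positive, and it is smooth in \(x\) in \(\Omega\times[0,T_{max})\). We have \(v\le\norm{v_0}_\infty\) if \(\tau>0\), and \(v\le M\) if \(\tau=0\). If \(T_{max}<\infty\), then \(u\) is unbounded.

If \(u_0^j\to u_0\) in \(W^{1,p}(\Omega)\) and \(t<T_{max}\), then for large \(j\) the solutions with data \((u_0^j,v_0)\) exist on \([0,t]\), and they converge to \((u,v)\) uniformly on \(\overline\Omega\times[0,t]\).
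\end{proposition}

We first record that a small signal prevents blow-up when \(m\ge1\), whatever the size of \(u_0\). This is a short adaptation of the weighted estimate of \cite{Tao}.

\begin{thm}\label{thm1}
Let \(m\ge1\) and \(\tau>0\). There is \(M_*=M_*(n,m,\tau)>0\) such that, for all data satisfying \eqref{data} and \(\norm{v_0}_\infty\le M_*\), the solution of \eqref{main}, \eqref{N} is global and \(\sup_{t\ge0}\norm{u(\cdot,t)}_\infty<\infty\).
\end{thm}

Our main result is that for \(m<1\), no smallness of the signal or of the mass prevents blow-up.

\begin{thm}\label{thm2}
Let \(0<m<1\). Suppose that \(2\le n\le6\) and \(\Omega\) is any smooth bounded domain, or that \(n\ge7\) and \(\Omega\) is a ball. Assume \eqref{D} or \eqref{N}, and let \(v_0\) be any function as in \eqref{data}, radially symmetric if \(n\ge7\). Then for every \(\epsilon>0\) there is a positive \(u_0\in C^\infty(\overline\Omega)\) with \(\int_\Omega u_0<\epsilon\) such that the solution of \eqref{main} satisfies
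\[
T_{max}<\epsilon\quad\text{and}\quad\norm{u(\cdot,t)}_\infty\to\infty\quad\text{as }t\to T_{max}.
\]
\end{thm}

We can also prescribe the blow-up set and describe the singularity. Let \(2\le d\le\min\{n,6\}\). We call \(\Sigma\subset\Omega\) \emph{admissible of codimension \(d\)} in either of the following cases.
\begin{itemize}
\item[(P)] \(d=n\), and \(\Sigma=\{x_0\}\) is any point of \(\Omega\).
\item[(S)] \(d<n\), the domain is invariant under all orthogonal maps of \(x'\), where \(x=(x',x'')\in\R^{n-d+1}\times\R^{d-1}\), and \(\Sigma=\{|x'|=r_0,\ x''=x_0''\}\) with \(r_0>0\).
\end{itemize}
In case (S), a function is called \emph{invariant} if it depends only on \((|x'|,x'')\). In case (P) every function is called invariant, so that no symmetry is imposed. We write \(r=r(x)=\operatorname{dist}(x,\Sigma)\) and
\[
a:=\frac{2}{2-m}\in(1,2).
\]

\begin{thm}\label{thm3}
Let \(0<m<1\) and \(2\le d\le6\). There is a positive radial function \(U\in C^\infty(\R^d)\), with \(|y|^aU(y)\to\ell\in(0,\infty)\) as \(|y|\to\infty\), that has the following property.

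Assume \eqref{D} or \eqref{N}. Let \(\Sigma\) be admissible of codimension \(d\), let \((u^\circ,v_0)\) be invariant data as in \eqref{data}, and let \(1\le p<d/a\) and \(\epsilon>0\). Then there is a positive \(u_0\in C^\infty(\overline\Omega)\) with
\[
u_0=u^\circ\ \text{ in }\{r\ge\epsilon\}\quad\text{and}\quad\norm{u_0-u^\circ}_p<\epsilon
\]
such that \(T:=T_{max}<\epsilon\). With \(\rho:=r+(T-t)^{1/a}\), the solution satisfies
\begin{equation}\label{thm3a}
C^{-1}\rho^{-a}\le u\le C\rho^{-a}\quad\text{and}\quad|\nabla v|\le C\rho^{1-a}\quad\text{in }\Omega\times[0,T).
\end{equation}
Moreover, there is \(\kappa>0\) such that, as \(\rho\to0\),
\begin{equation}\label{thm3b}
v(x,t)\to\kappa\quad\text{and}\quad
u(x,t)=\frac{1+o(1)}{\kappa(T-t)}\,U\left(\frac{r}{\kappa^{\frac{1-m}{2}}(T-t)^{1-\frac m2}}\right).
\end{equation}
\end{thm}

\begin{rmk}
By Theorems~\ref{thm1} and~\ref{thm2}, the critical exponent for the Neumann problem with small signal is \(m=1\), independently of \(n\) and \(\tau\). For \(n\le6\) and fixed \(v_0\), the initial densities that lead to blow-up are dense among the nonnegative functions in \(L^p(\Omega)\) whenever \(1\le p<n(2-m)/2\). By \eqref{thm3a}, the blow-up set is exactly \(\Sigma\) and no mass concentrates on it.
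\end{rmk}

\begin{rmk}
The case \(\tau=0\) needs little extra work and is therefore included. It shows that blow-up does occur in the range left open in \cite{AKK}. Unlike the blow-up theorems of \cite{AW,AKK}, which fix \(u_0\) and take \(M\) large, ours fixes the signal and constructs \(u_0\). We make no claim about stability, or about large signals when \(m\ge1\). The restriction \(d\le6\) is used only in the construction of \(U\).
\end{rmk}

{\textbf{Plan of the paper}}\quad Theorem~\ref{thm1} is proved in Section~\ref{sec2}. The idea behind Theorem~\ref{thm3} is that for \(m<1\) the cells can collapse before they exhaust the signal. Near a point where \(v\approx\kappa>0\), the system formally reduces to the attractive Keller--Segel system with fast diffusion,
\begin{equation}\label{limit}
\partial_tu=\nabla\cdot(u^{m-1}\nabla u)+\nabla\cdot(u\nabla v),\qquad\Delta v=\kappa u.
\end{equation}
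In \eqref{limit}, a peak of width \(\lambda\) and height \(\lambda^{-a}\) collapses in time \(\lambda^a\). The signal varies by \(\lambda^{2-a}\) across the peak and relaxes in time \(\tau\lambda^2\). Thus the reduction is consistent as \(\lambda\to0\) exactly when \(a<2\), that is, when \(m<1\).

In Section~\ref{sec3} we construct a backward self-similar solution of \eqref{limit} (Lemma~\ref{profile}) and show that it has finitely many unstable directions (Lemma~\ref{linear}). The construction uses oscillation about a singular steady state. For linear diffusion, this mechanism is known from the Keller--Segel system \cite{HMV,BCKSV,NWZ} and the supercritical heat equation \cite{CRS}.

In Section~\ref{sec4} we justify the reduction. A crude two-sided bound on \(u\) implies that \(\tau\partial_tv\) is of lower order (Lemma~\ref{vt}), so that the perturbation solves the linearized equation up to a small error (Lemma~\ref{error}). We then select the unstable components of the data and the unknown terminal signal \(\kappa\) by a degree argument. The reduction to a finite-dimensional topological problem follows a well-known scheme \cite{MZ,CRS}, applied to Keller--Segel systems in \cite{CZ,LZ}. Lower-dimensional profiles were used to produce blow-up on rings in \cite{HNS,BDPM}.

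Throughout, \(\norm{\cdot}_p\) is the \(L^p\) norm over \(\Omega\) or \(\R^d\), according to the domain of the function. We write \(\jy=1+|y|\), and \(f\asymp g\) means \(C^{-1}g\le f\le Cg\). We often use the identity \(a(1-m)=2-a\).

\section{Global boundedness for \(m\ge1\)}\label{sec2}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let \(M_*\le1\). Put \(p=n+m+2\), \(k=p-m+1\le p\), \(w=1+u\), and
\[
I_1=\int_\Omega w^{p+m-3}|\nabla u|^2,\qquad I_2=\int_\Omega w^k|\nabla v|^2.
\]
Since \(\int_\Omega w^{p-1}|\nabla u||\nabla v|\le\sqrt{I_1I_2}\), the first equation gives
\[
\frac{2}{p(p-1)}\frac{d}{dt}\int_\Omega w^p\le-2I_1+2\sqrt{I_1I_2}\le I_2-I_1.
\]
Using both equations, we find
\begin{align*}
\tau\frac{d}{dt}\int_\Omega w^kv^2={}&-\tau k\int_\Omega(w^{m-1}\nabla u+u\nabla v)\cdot\nabla(w^{k-1}v^2)\\
&-2\int_\Omega\nabla v\cdot\nabla(w^kv)-2\int_\Omega w^kuv^2.
\end{align*}
The terms containing \(|\nabla u|^2\) or \(|\nabla v|^2\) are nonpositive and include \(-2I_2\). The coefficient of \(\nabla u\cdot\nabla v\) is bounded by \(C_1M_*w^{p-1}\) with \(C_1=C_1(k,\tau)\). For \(M_*=\min\{1,2/C_1\}\), the right-hand side is therefore at most \(-2I_2+2\sqrt{I_1I_2}\le I_1-I_2\).

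Adding the two inequalities shows that \(\norm{u(\cdot,t)}_p\) is bounded on \((0,T_{max})\). As \(p>n\), the estimates for the Neumann heat semigroup then bound \(\norm{\nabla v(\cdot,t)}_\infty\). Since \(p>n+2\), Moser iteration \cite[Lemma A.1]{TWq} bounds \(\norm{u(\cdot,t)}_\infty\), and Proposition~\ref{local} gives \(T_{max}=\infty\).
\end{proof}

\section{Self-similar profiles for \(0<m<1\)}\label{sec3}

From now on, \(0<m<1\) and \(2\le d\le6\).

\subsection{An interior estimate}

The following estimate will be applied both to the profile and to solutions of \eqref{main}. It is important that it is uniform as \(e_2\to0\).

\begin{lem}\label{interior}
Let \(K\ge1\), \(e_1,e_2,e_3\in[0,K]\) and \(\theta_0\in[-1,0)\). Suppose that two functions \(w,V\) and a vector field \(G\), all smooth in space, satisfy
\begin{equation}\label{model}
\begin{gathered}
\partial_\theta w=\nabla\cdot\big((w+e_1)^{m-1}\nabla w+wG\big),\\
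e_2\partial_\theta G=\Delta G-\nabla(wV),\qquad\nabla V=e_3G
\end{gathered}
\end{equation}
in \(B_{1/2}\times[\theta_0,0]\), with \(K^{-1}\le w\le K\) and \(|G|+|V|\le K\). If \(\theta_0>-1\), suppose also that for each \(j\) the \(C^j\) norm of \(w(\cdot,\theta_0)\), and that of \(G(\cdot,\theta_0)\) if \(e_2>0\), is at most \(K_j\). Then for every \(k\ge0\),
\[
|\nabla^kw(0,0)|+|\nabla^kG(0,0)|\le C_k,
\]
where \(C_k\) depends only on \(k,m,K,(K_j)\) and the dimension.
\end{lem}

\begin{proof}
We work on successively smaller cylinders, which keep the bottom \(\theta=\theta_0\) if \(\theta_0>-1\), and use the local linear estimates of \cite[Chapters III and IV]{LSU}. By the De Giorgi--Nash theorem, \(w\) is bounded in \(C^{\alpha,\alpha/2}\) for some \(\alpha\in(0,1)\). Hence \(A=(w+e_1)^{m-1}\) is uniformly positive and uniformly continuous. The function \(P=(w+e_1)^m/m\) solves
\begin{equation}\label{Peq}
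\partial_\theta P-A\Delta P-G\cdot\nabla P=Aw\nabla\cdot G.
\end{equation}
We show by induction on \(k\) that \(w\) is bounded in \(L^\infty_\theta C_x^{k+\alpha}\), that \(G\) is bounded in \(L^\infty_\theta C^k_x\), and, if \(k\ge1\), that \(\nabla^{k+1}P\) is bounded in \(L^p\) for every \(p<\infty\). This is known for \(k=0\).

If it holds for \(k\), then \(wV\) is bounded in \(L^\infty_\theta C_x^{k+\alpha}\). The inequality \(\norm{\nabla^2e^{t\Delta}f}_\infty\le Ct^{-1+\alpha/2}\norm{f}_{C^\alpha}\) and the local estimates for caloric functions then bound \(G\) in \(L^\infty_\theta C_x^{k+1}\). This bound is uniform in \(e_2\), because we may apply these estimates in the time variable \(\theta/e_2\), on intervals of bounded length. If \(e_2=0\), we use the elliptic Schauder estimate instead.

After \(k\) spatial differentiations, \eqref{Peq} therefore has a right-hand side bounded in every \(L^p\). So \(\nabla^kP\) is bounded in every \(W^{2,1}_p\), and the Sobolev embedding completes the induction step.
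\end{proof}

\subsection{Existence of a profile}

Fix \(q\in(d/a,d)\), and put \(\sigma=d/q\in(1,a)\) and \(q^*=dq/(d-q)\). Let
\[
\cK f=\nabla\Delta^{-1}f=\frac{1}{|\partial B_1|}\frac{y}{|y|^d}*f\quad\text{on }\R^d.
\]
The Hardy--Littlewood--Sobolev and Calder\'on--Zygmund inequalities give
\begin{equation}\label{HLS}
\norm{\cK f}_{q^*}+\norm{\nabla\cK f}_q\le C\norm f_q.
\end{equation}
The function \(|t|^{-1}U(x/|t|^{1/a})\), \(t<0\), solves \eqref{limit} with \(\kappa=1\) if
\begin{equation}\label{Ueq}
U+\frac1a\,y\cdot\nabla U=\nabla\cdot\big(U^{m-1}\nabla U+U\cK U\big)\quad\text{in }\R^d.
\end{equation}

\begin{lem}\label{profile}
Equation \eqref{Ueq} has a positive radial solution \(U\in C^\infty(\R^d)\) such that \(|y|^aU(y)\to\ell\in(0,\infty)\) as \(|y|\to\infty\), and
\begin{equation}\label{Ubounds}
U\asymp\jy^{-a},\qquad|\cK U|\le C\jy^{1-a},\qquad|\nabla^kU|\le C_k\jy^{-a-k}\quad(k\ge0).
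\end{equation}
\end{lem}

\begin{proof}
In this proof \(r=|y|\). For radial \(U\in L^q\) we have \(\cK U=yW\), where \(W(r)=\int_0^1U(r\theta)\theta^{d-1}d\theta\). Since \(\nabla\cdot(yW)=U\), equation \eqref{Ueq} follows from
\begin{equation}\label{ode}
U^{m-1}U'=r\left[\frac1a\big(U-(d-a)W\big)-UW\right].
\end{equation}
The contraction principle, applied to the integrated equation, gives for each \(\mu>0\) a unique local positive solution \(U_\mu\) with \(U_\mu(0)=\mu\). It depends continuously on \(\mu\) and on the coefficients.

\emph{Step 1: the singular steady state.} Let \(\xi=\ln r\), \(X=r^aW\) and \(Y=r^aU\). Then
\begin{equation}\label{EF}
\dot X=Y-(d-a)X,\qquad\dot Y=aY-XY^{2-m}+\frac1ae^{a\xi}Y^{1-m}\dot X.
\end{equation}
This system has the constant solution given by \(Y_*^{2-m}=a(d-a)\) and \(X_*=Y_*/(d-a)\). Put \(f=X-X_*\) and \(\mathbf p=(f,\dot f)\). Then \(Y-Y_*=\dot f+(d-a)f\), and for small \(\mathbf p\),
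\begin{equation}\label{feq}
\ddot f+b_1\dot f+b_0f=\frac1ae^{a\xi}Y^{1-m}\dot f+O(|\mathbf p|^2)
\end{equation}
uniformly in \(\xi\), where \(b_1=d+2-2a>0\) and \(b_0=2(d-a)>0\). We have
\begin{equation}\label{focus}
4b_0-b_1^2=4a(d-a)-(d-2)^2>0.
\end{equation}
Indeed, this expression is concave in \(a\), and for \(2\le d\le6\) it is positive at \(a=1\) and nonnegative at \(a=2\).

Thus the origin is a stable focus for the left-hand side of \eqref{feq}. Consequently, there are a Hilbert norm \(|\cdot|_*\) on \(\R^2\), numbers \(\epsilon_0,c_0>0\) and \(\xi_1\in\R\) such that \(Y\ge Y_*/2\) whenever \(|\mathbf p|_*\le\epsilon_0\), and
\begin{equation}\label{spiral}
\frac{d}{d\xi}\ln|\mathbf p|_*\le-c_0,\quad\frac{d}{d\xi}\arg\mathbf p\le-c_0\qquad\text{if }0<|\mathbf p|_*\le\epsilon_0\text{ and }\xi\le\xi_1.
\end{equation}

\emph{Step 2: large values of \(\mu\).} The function \(\mu^{-1}U_\mu(\mu^{-1/a}r)\) solves \eqref{ode} with the factor \(1/a\) replaced by \(1/(a\mu)\). As \(\mu\to\infty\), it converges locally uniformly to the solution of
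\[
\tilde U^{m-1}\tilde U'=-r\tilde U\tilde W,\qquad\tilde U(0)=1.
\]
This solution is positive and global, because \(0\le(\tilde U^{m-1})'\le r\). The corresponding pair \((\tilde X,\tilde Y)\) solves \eqref{EF} without the last term. For \(Z=\tilde Y^{m-1}\) we find \(\tilde X=aZ+\dot Z/(1-m)\) and
\[
\ddot Z+b_1\dot Z+(1-m)\Big(a(d-a)Z-Z^{-\frac1{1-m}}\Big)=0.
\]
This is a damped oscillator whose potential has a single critical point and tends to \(+\infty\) as \(Z\to0\) and as \(Z\to\infty\). Hence \((\tilde X,\tilde Y)\to(X_*,Y_*)\) as \(\xi\to\infty\). By uniqueness, none of our solutions reaches \((X_*,Y_*)\) at a finite \(\xi\).

Fix \(\xi_0\) with \(0<|\tilde{\mathbf p}(\xi_0)|_*<\epsilon_0\). Then \(\mathbf p_\mu(\xi_0-\frac1a\ln\mu)\to\tilde{\mathbf p}(\xi_0)\), so \eqref{spiral} applies on \([\xi_0-\frac1a\ln\mu,\xi_1]\) for large \(\mu\). On a fixed interval \([\xi_1,\xi_2]\), the derivatives of \(\ln|\mathbf p|\) and \(\arg\mathbf p\) are bounded as long as \(\mathbf p\) is small. For every \(\xi_2\ge\xi_1\) we conclude that
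\begin{equation}\label{wind}
0\ne\mathbf p_\mu(\xi_2)\to0\quad\text{and}\quad\arg\mathbf p_\mu(\xi_2)\to-\infty\qquad\text{as }\mu\to\infty,
\end{equation}
where the argument is chosen continuously in \(\mu\).

\emph{Step 3: shooting.} For \(|\mathbf p|_*\le\epsilon_0\), equation \eqref{feq} has the form \(\ddot f=e^{a\xi}H\dot f+E\), with \(H\ge H_0>0\) and \(|E|\le C_1(|f|+|\dot f|)\). Put \(K=(2C_1+2)/H_0\), choose \(\xi_2\ge\xi_1\) with \(Ke^{-a\xi_2}\le1\), and consider the cones
\[
\mathcal C_\xi=\big\{f>0,\ |\dot f|\le Ke^{-a\xi}f\big\},\qquad\xi\ge\xi_2.
\]
As long as a solution stays in them, \(|\ln(f(\xi)/f(\xi_2))|\le1\). So if \(\mathbf p(\xi_2)\) is small enough, then \(0<|\mathbf p|_*<\epsilon_0\) during this time. On the side \(\pm\dot f=Ke^{-a\xi}f\) we then have
\[
\frac{d}{d\xi}\big(\pm\dot f-Ke^{-a\xi}f\big)\ge(H_0K-2C_1-1)f>0,
\]
so a solution that reaches either side leaves transversally.

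By \eqref{wind}, there is an interval \([\mu_1,\mu_2]\) of arbitrarily large numbers on which \(\mathbf p_\mu(\xi_2)\) crosses \(\mathcal C_{\xi_2}\) from one side to the other. The sets of those \(\mu\in[\mu_1,\mu_2]\) for which the solution first leaves through the upper side, respectively the lower side, are disjoint, nonempty and relatively open. Hence for some \(\mu\) the solution never leaves. For this \(\mu\), \(f\) converges and \(\dot f\to0\), so that \(Y\to\ell>0\).

\emph{Step 4: regularity.} The function \(U=U_\mu\) is a positive \(C^1\) weak solution of \eqref{Ueq} and satisfies the first two bounds in \eqref{Ubounds}. It is smooth by elliptic regularity. The functions
\[
w=|\theta|^{-1}U(x/|\theta|^{1/a}),\qquad G=\cK w,\qquad V=1
\]
solve \eqref{model} for \(\theta<0\) with \(e_1=e_2=e_3=0\). Lemma~\ref{interior} applies on \(B_{1/2}(x)\times[\theta-1,\theta]\), uniformly for \(|x|=1\) and \(\theta\in[-1,0)\). It gives \(|\nabla^kw(x,\theta)|\le C_k\), which is the last bound in \eqref{Ubounds} for \(|y|\ge1\).
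\end{proof}

\subsection{The linearized operator}

Linearizing \eqref{limit} about \(U\) in similarity variables gives the operator
\[
\cL\phi=\Delta(U^{m-1}\phi)+\nabla\cdot(\phi\,\cK U+U\cK\phi)-\frac1a\,y\cdot\nabla\phi-\phi.
\]
We study it without any symmetry assumption on \(\phi\).

\begin{lem}\label{linear}
The closure of \(\cL|_{C_c^\infty}\) generates a strongly continuous semigroup \(S(s)\) on \(L^q(\R^d)\). There are \(\eta_0>0\) and a projection \(\Pi\) of finite rank, commuting with \(S(s)\), such that \(S(s)\) is invertible on the range of \(\Pi\), and for each \(\eta\in(0,\eta_0]\),
\begin{equation}\label{dich}
\norm{S(s)(I-\Pi)}\le Ce^{-2\eta s},\qquad\norm{S(s)^{-1}\Pi}\le Ce^{\eta s}\qquad\text{for all }s\ge0.
\end{equation}
Moreover, there is a subspace \(\cZ\subset C_c^\infty(\R^d)\) that \(\Pi\) maps isomorphically onto its range.
\end{lem}

\begin{proof}
With \(c_1\in C_c^\infty(\R^d)\) to be chosen, write \(\cL=\cL_0+\mathcal B\), where
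\begin{gather*}
\cL_0\phi=\nabla\cdot(A\nabla\phi)+B\cdot\nabla\phi+c\phi,\qquad\mathcal B\phi=c_1\phi+\nabla U\cdot\cK\phi,\\
A=U^{m-1},\qquad B=\nabla A+\cK U-\frac ya,\qquad c=\Delta A+2U-1-c_1.
\end{gather*}
By \eqref{Ubounds}, \(|\nabla^kA|\le C_k\jy^{2-a-k}\) and \(|B|\le C\jy\). As \(|y|\to\infty\), the function \(c-\frac1q\nabla\cdot B\) tends to \(\frac\sigma a-1<0\). So we can choose \(c_1\) and \(\omega>0\) such that
\[
c-\tfrac1q\nabla\cdot B\le-\omega\quad\text{in }\R^d.
\]
Integration by parts gives \(\int|\phi|^{q-2}\phi\,\cL_0\phi\le-\omega\norm\phi_q^q\) for \(\phi\in C_c^\infty\). Thus \(\cL_0+\omega\) is dissipative.

Next, \(\cL_0(C_c^\infty)\) is dense in \(L^q\). Indeed, let \(f\in L^{q'}\) annihilate it. Then \(f\) is a smooth solution of \(\nabla\cdot(A\nabla f-Bf)+cf=0\). By convexity, \(g=|f|^{q'}\in L^1\) satisfies
\[
\nabla\cdot(A\nabla g-Bg)\ge-q'\big(c-\tfrac1q\nabla\cdot B\big)g\ge q'\omega g
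\]
in distributions. Testing with a standard cutoff between \(B_R\) and \(B_{2R}\) gives \(\int_{B_R}g\le C\int_{|y|>R}g\), with \(C\) independent of \(R\ge1\). Hence \(f=0\). By the Lumer--Phillips theorem, the closure of \(\cL_0\) generates a semigroup with \(\norm{S_0(s)}\le e^{-\omega s}\).

By \eqref{HLS}, Rellich's theorem and \(\nabla U\in L^d\cap L^\infty\), the operator \(\nabla U\cdot\cK\) is compact on \(L^q\). Interior parabolic estimates give \(\norm{S_0(s)\phi}_{C^1(B_R)}\le C(s,R)\norm\phi_q\) for \(s>0\), so \(c_1S_0(s)\) is compact as well. Thus \(\mathcal B\) is bounded, the closure of \(\cL\) generates a semigroup \(S\), and
\[
S(1)-S_0(1)=\int_0^1S(1-s)\mathcal BS_0(s)\,ds
\]
is compact, as a strong integral of compact operators \cite[Theorem C.7]{EN}.

Outside the closed disc of radius \(e^{-\omega}\), the spectrum of \(S(1)\) therefore consists of isolated eigenvalues of finite algebraic multiplicity. Let \(\Pi\) be the Riesz projection for those of modulus at least \(1\); it preserves real functions. On its kernel, \(S(1)\) has spectral radius less than \(1\). On its range, \(S(1)^{-1}\) has spectral radius at most \(1\). This gives \eqref{dich}. Finally, \(\Pi(C_c^\infty)\) is dense in the finite-dimensional range of \(\Pi\) and hence equal to it, which gives \(\cZ\).
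\end{proof}

\section{Blow-up in finite time for \(0<m<1\)}\label{sec4}

We fix \(\Sigma,u^\circ,v_0,p,\epsilon\) as in Theorem~\ref{thm3}. All data below are invariant, and by uniqueness so are the solutions.

\subsection{The family of initial data}

We introduce \(z\in\R^d\) by \(z=x-x_0\) in case (P), and by \(z=(|x'|-r_0,x''-x_0'')\) in case (S). Then \(r=|z|\). Near \(\Sigma\), invariant functions \(f,g\) are functions of \(z\), and
\begin{equation}\label{geom}
\nabla_x\cdot(f\nabla_xg)=(\nabla_z+h)\cdot(f\nabla_zg).
\end{equation}
Here \(h=0\) in case (P), and \(h=(\frac{n-d}{r_0+z_1},0,\dots,0)\) in case (S). Put \(N_\delta=\{r<\delta\}\).

For \(0<b<2\), \(x\in\Omega\) and \(R>0\), we have
\begin{equation}\label{volume}
\int_{\Omega\cap B_R(x)}r^{-b}\le CR^n(R+r(x))^{-b}.
\end{equation}
This is clear if \(R\le r(x)/2\). Otherwise \(B_R(x)\) lies in a ball of radius \(3R\) centered on \(\Sigma\), and we use \(b<d\).

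When \(\tau=0\) we need the following consequence. Let \(\Delta v_i=u_iv_i\) with \(u_i\ge0\) and \(v_i=M\) on \(\partial\Omega\), for \(i=1,2\). By comparison, \(|v_1-v_2|\le M(-\Delta_D)^{-1}|u_1-u_2|\), where \(\Delta_D\) is the Dirichlet Laplacian. Its Green function is at most \(C|x-\tilde x|^{b'-n}\) for every \(b'<2\). So \eqref{volume} yields
\begin{equation}\label{ell}
\norm{v_1-v_2}_\infty\le C\norm{r^b(u_1-u_2)}_\infty\qquad\text{for }b=1+\frac a2\in(a,2).
\end{equation}

Let \(v^\circ=v_0\) if \(\tau>0\). If \(\tau=0\), let \(v^\circ\) solve \(\Delta v^\circ=u^\circ v^\circ\) with \eqref{D}. Let \(\kappa_0>0\) be the value of \(v^\circ\) on \(\Sigma\). Take \(\delta\in(0,1/2)\) with \(2\delta\le\epsilon\) and \(\overline{N_{6\delta}}\subset\Omega\), and with \(6\delta<r_0\) in case (S). Let \(\chi=\chi(r)\in[0,1]\) be a smooth cutoff, equal to \(1\) on \(N_\delta\) and supported in \(N_{2\delta}\). For \(0<T\le\delta^a\), \(\kappa\in[\kappa_0/2,2\kappa_0]\) and \(0\le t<T\), define
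\[
\lambda(t)=\kappa^{\frac{1-m}2}(T-t)^{\frac1a},\qquad\bar u=\frac{U(z/\lambda(t))}{\kappa(T-t)},\qquad\hat u=\chi\bar u+(1-\chi)u^\circ.
\]
With \(\rho=r+(T-t)^{1/a}\), it follows from \eqref{Ueq} and \eqref{Ubounds} that
\begin{equation}\label{hat}
\hat u\asymp\rho^{-a},\qquad|\nabla^k\hat u|\le C_k\rho^{-a-k},\qquad|\partial_t\hat u|\le C\rho^{-2a}.
\end{equation}

Since \(\cZ\) is finite-dimensional, its elements are supported in a fixed ball \(B_{R_0}\) with \(R_0\ge1\). Also, there is \(\epsilon_1>0\) such that \(|\zeta|\le U/4\) for all \(\zeta\in\cZ\) with \(\norm\zeta_q\le\epsilon_1\). For such \(\zeta\), and for \(T\) so small that \(R_0\lambda(0)<\delta\), we take
\begin{equation}\label{u0}
u_0=\hat u(\cdot,0)+\frac{1}{\kappa T}\,\zeta\Big(\frac{z}{\lambda(0)}\Big).
\end{equation}
Then \(|u_0/\hat u(\cdot,0)-1|\le1/4\) and \(|\nabla^ku_0|\le C_k\rho(\cdot,0)^{-a-k}\). Moreover, \(u_0-u^\circ\) is supported in \(N_{2\delta}\) and bounded by \(Cr^{-a}\), where this \(C\) is independent of \(\delta,T,\kappa,\zeta\). Using \(ap<d\), and \eqref{ell} if \(\tau=0\), we now fix \(\delta\) so small that
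\begin{equation}\label{delta}
\norm{u_0-u^\circ}_p<\epsilon\quad\text{and}\quad|v_\Sigma(0)-\kappa_0|\le\frac{\kappa_0}{4},
\end{equation}
where \(v_\Sigma(t)\) is the value of \(v(\cdot,t)\) on \(\Sigma\).

From now on, constants and exponents may depend on \(\delta\), \(\tau\) and the other fixed data. They do not depend on \(T,\kappa,\zeta\), or on the time \(t_1\) below.

\subsection{Estimates of \(\nabla v\) and \(\partial_tv\)}

In Lemmas~\ref{gradv}--\ref{improve}, \((u,v)\) is the solution with data \eqref{u0}, \(0<t_1<\min\{T,T_{max}\}\), and we assume that
\begin{equation}\label{B1}
\tfrac12\hat u\le u\le2\hat u\quad\text{in }\overline\Omega\times[0,t_1].
\end{equation}

\begin{lem}\label{gradv}
There is \(\alpha>0\) such that for \(t,t'\in[0,t_1]\) and \(k\ge0\),
\begin{align}
&|\nabla v|\le C\rho^{1-a}&&\text{in }\Omega,\label{g1}\\
&|u(\cdot,t)-u(\cdot,t')|\le C|t-t'|^\alpha&&\text{in }\Omega\setminus N_\delta,\label{g2}\\
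&|\nabla^ku|+|\nabla^{k+2}v|\le C_k\rho^{-a-k},\quad|\partial_tu|\le C\rho^{-2a}&&\text{in }\overline{N_{2\delta}}.\label{g3}
\end{align}
\end{lem}

\begin{proof}
Let \(\chi_1\in C_c^\infty(N_{6\delta})\) equal \(1\) on \(N_{5\delta}\). In \(\R^n\),
\[
(\tau\partial_t-\Delta)(\chi_1v)=-\chi_1uv-2\nabla\cdot(v\nabla\chi_1)+v\Delta\chi_1.
\]
We represent \(\nabla(\chi_1v)\) by the heat kernel \(\Gamma\), or by the Newtonian kernel if \(\tau=0\). On \(N_{4\delta}\), the initial value and the last two terms give bounded contributions. For the first term we use \(\int_0^\infty|\nabla\Gamma(x,t)|\,dt=C|x|^{1-n}\) and the fact that \(\rho\) decreases in time. By \eqref{volume} and \(\rho\ge(T-t)^{1/a}\), we obtain for \(x\in N_{4\delta}\)
\begin{align*}
|\nabla v(x,t)|&\le C+C\int_\Omega|x-\tilde x|^{1-n}\rho(\tilde x,t)^{-a}\,d\tilde x\\
&\le C+C\int_0^\infty(R+\rho(x,t))^{-a}\,dR\le C\rho(x,t)^{1-a},
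\end{align*}
because \(a>1\). Outside \(N_{\delta/4}\) the product \(uv\) is bounded, so local \(L^p\) estimates up to \(\partial\Omega\) bound \(\nabla v\) outside \(N_{\delta/2}\). This proves \eqref{g1}.

Outside \(N_{\delta/2}\), the first equation of \eqref{main} is thus uniformly parabolic, the flux \(u\nabla v\) is bounded, and \(u_0\) is uniformly Lipschitz. The H\"older estimate up to the lateral boundary and the initial time \cite{LSU,PV} gives \eqref{g2}.

Now let \(x_1\in\overline{N_{2\delta}}\), \(0<t'\le t_1\) and \(R=\rho(x_1,t')\le3\delta\). Set
\[
(w,G,V)(X,\theta)=\big(R^au,\ R^{a-1}\nabla v,\ v\big)(x_1+RX,\ t'+R^a\theta)
\]
for \(|X|<1/2\) and \(\theta_0:=\max\{-1,-t'R^{-a}\}\le\theta\le0\). On this cylinder \(\rho\asymp R\), and \eqref{model} holds with \(e_1=R^a\), \(e_2=\tau R^{2-a}\) and \(e_3=R^{2-a}\). The hypotheses of Lemma~\ref{interior} follow from \eqref{B1}, \eqref{g1} and the bounds on the initial data. This gives the first estimate in \eqref{g3}. The second then follows from the equation for \(u\).
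\end{proof}

In the core of the singularity, \(\Delta v\) and \(uv\) have size \((T-t)^{-1}\). The next lemma shows that their difference is much smaller.

\begin{lem}\label{vt}
There is \(\gamma_0>0\) such that in \(N_{2\delta}\times(0,t_1]\),
\begin{align}
|\Delta v-uv|&\le C\big(t^{-\frac a2}+(T-t)^{-\frac a2}\big),\label{v1}\\
|v(x,t)-v_\Sigma(t_1)|&\le C\big(r^{2-a}+(T-t)^{\gamma_0}\big).\label{v2}
\end{align}
\end{lem}

\begin{proof}
By \eqref{g1}, \(|v(x,t)-v_\Sigma(t)|\le Cr^{2-a}\). For \eqref{v2} it is therefore enough to estimate \(v_\Sigma(t)-v_\Sigma(t_1)\).

Let \(\tau>0\). The function \(w=\partial_tv=(\Delta v-uv)/\tau\) satisfies
\[
\tau\partial_tw-\Delta w+uw=-v\,\partial_tu.
\]
By \eqref{g3}, \(w\) is bounded on \(\partial N_{2\delta}\). In \(N_{2\delta}\), we have \(|w(\cdot,0)|\le Cr^{-a}\) and \(|v\,\partial_tu|\le C(T-t)^{-1}r^{-a}\). By \eqref{volume}, the heat semigroup on \(\R^n\) satisfies \(\norm{e^{t\Delta}(r^{-a}1_\Omega)}_\infty\le Ct^{-a/2}\). Since \(u\ge0\), comparison with the whole-space heat potential gives
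\[
|w(x,t)|\le C+Ct^{-\frac a2}+C\int_0^t(t-t')^{-\frac a2}(T-t')^{-1}dt'.
\]
As \(a<2\), the integral is at most \(C(T-t)^{-a/2}\). This proves \eqref{v1}. Integrating over \((t,t_1)\), we get \(|v_\Sigma(t)-v_\Sigma(t_1)|\le C(T-t)^{1-a/2}\).

If \(\tau=0\), then \eqref{v1} is trivial. With \(b\) as in \eqref{ell}, estimate \eqref{g3} gives in \(N_\delta\)
\[
|u(\cdot,t)-u(\cdot,t_1)|\le C\min\{r^{-a},(T-t)r^{-2a}\}\le C(T-t)^{\frac{b-a}a}r^{-b}.
\]
Together with \eqref{g2} and \eqref{ell}, this proves \eqref{v2}.
\end{proof}

\subsection{The equation in similarity variables}

We put
\[
y=\frac{z}{\lambda(t)},\qquad s=\ln\frac{T}{T-t},\qquad\phi(y,s)=\kappa(T-t)\,\chi\,(u-\hat u),
\]
and let \(s_1\) correspond to \(t_1\). After extension by zero, \(\phi(s)\in C_c^\infty(\R^d)\) and \(\phi(0)=\zeta\). Note that \(\rho\asymp\lambda\jy\) and \(T-t\asymp\lambda^a\).

\begin{lem}\label{error}
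Assume in addition that \(v_\Sigma(t_1)=\kappa\). There is \(\gamma>0\) such that for \(0<s\le s_1\), the function \(F=\partial_s\phi-\cL\phi\) satisfies
\begin{equation}\label{F}
\norm{F(s)}_q\le C(T-t)^\gamma\big(1+s^{-\frac a2}\big)+C\norm{\phi(s)}_q^{3/2}.
\end{equation}
Moreover,
\begin{equation}\label{interp}
|\nabla^j\phi|\le C\jy^{-\sigma-j}\norm\phi_q^{3/4}\qquad\text{for }j=0,1,2.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{hat} and \eqref{g3},
\begin{equation}\label{crude}
|\nabla^k\phi|\le C_k\jy^{-a-k}\quad\text{and}\quad|\partial_s\phi|\le C\jy^{-a}.
\end{equation}
In particular \(\norm\phi_q\le C\), since \(aq>d\). For fixed \(y\), the function \(X\mapsto\jy^a\phi(y+\jy X/2)\) is bounded in every \(C^k(B_1)\), and its \(L^q(B_1)\) norm is at most \(C\jy^{a-\sigma}\norm\phi_q\). The interpolation inequality \(\norm\cdot_{C^2}\le C\norm\cdot_{L^q}^{3/4}\norm\cdot_{C^k}^{1/4}\) on \(B_1\), valid for large \(k\), gives \eqref{interp}.

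From \eqref{crude} we also get \(|\cK\phi|\le C\) and \(|F|\le C\jy^{-a}\). The \(L^q\) norm of \(F\) over \(\{|y|\ge\delta/\lambda\}\) is therefore at most \(C\lambda^{a-\sigma}\).

It remains to consider \(\{|y|<\delta/\lambda\}\). There \(\Theta:=U+\phi\) equals \(\kappa(T-t)u\), and \(U/2\le\Theta\le2U\). On \(\R^d\), define
\[
\mathbf b=\frac{T-t}{\lambda}\nabla_z(\chi v),\qquad g=\nabla_y\cdot\mathbf b-U-\phi.
\]
Since \(\mathbf b\) is the gradient of a compactly supported function, \(\mathbf b=\cK(U+\phi+g)\). By \eqref{geom} and the definition of \(\lambda\), the first equation of \eqref{main} becomes
\[
\partial_s\Theta+\Theta+\frac1a\,y\cdot\nabla\Theta=(\nabla+\lambda h)\cdot J,\qquad J=(\Theta+\kappa(T-t))^{m-1}\nabla\Theta+\Theta\mathbf b.
\]
Let \(Q(\psi)=((1+\psi)^m-1-m\psi)/m\). Subtracting \eqref{Ueq}, we obtain
\begin{align*}
F={}&\lambda h\cdot J+\nabla\cdot\Big(\big[(\Theta+\kappa(T-t))^{m-1}-\Theta^{m-1}\big]\nabla\Theta\Big)\\
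&+\Delta\big(U^mQ(\phi/U)\big)+\nabla\cdot(\phi\,\cK\phi)+\nabla\cdot(\Theta\,\cK g)\\
=:{}&F_1+F_2+F_3+F_4+F_5.
\end{align*}
We estimate these terms on \(\{|y|<\delta/\lambda\}\).

By \eqref{g1} and \eqref{crude}, \(|J|\le C\jy^{1-2a}\). Using the mean value theorem for \(F_2\), we get
\[
|F_1|+|F_2|\le C(\lambda+T-t)\jy^{-a}.
\]
The function \(Q\) is smooth on \([-1/2,1]\) and vanishes to second order at \(0\). Hence \eqref{interp} gives
\[
|F_3|\le C\jy^{-2a}\sum_{j=0}^2\jy^{2j}|\nabla^j(\phi/U)|^2\le C\jy^{-2\sigma}\norm\phi_q^{3/2},
\]
and \(\jy^{-2\sigma}\in L^q\). By \eqref{HLS} and \eqref{interp},
\[
\norm{F_4}_q\le C(\norm{\nabla\phi}_d+\norm\phi_\infty)\norm\phi_q\le C\norm\phi_q^{7/4}\le C\norm\phi_q^{3/2}.
\]
In the same way, \(\norm{F_5}_q\le C\norm g_{L^q(\R^d)}\).

Finally, we estimate \(g\). By \eqref{g3} and \eqref{crude}, \(|g|\le C\jy^{-a}\) on \(\R^d\). In particular \(|g|\le C(T-t)\) for \(|y|\ge\delta/\lambda\). For \(|y|<\delta/\lambda\),
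\[
g=\Theta\,\frac{v-\kappa}{\kappa}+(T-t)\big(\Delta_xv-uv-h\cdot\nabla_zv\big).
\]
We apply Lemma~\ref{vt}, and note that
\[
\Theta r^{2-a}\le C\lambda^{2-a},\qquad(T-t)|\nabla v|\le C\lambda,\qquad t=(T-t)(e^s-1)\ge(T-t)s.
\]
This gives \(\norm g_\infty\le C(T-t)^{\gamma_1}(1+s^{-a/2})\) for some \(\gamma_1>0\). Choose \(\vartheta\in(0,1)\) with \(a(1-\vartheta)>\sigma\). Then \(|g|\le C\norm g_\infty^\vartheta\jy^{-a(1-\vartheta)}\), so \(\norm g_q\le C\norm g_\infty^\vartheta\), and \eqref{F} follows.
\end{proof}

We now fix \(\eta=\min\{\eta_0,\gamma/2\}\) and consider the second condition
\begin{equation}\label{B2}
\norm{\phi(s)}_q\le(T-t)^\eta\quad\text{for all }t\in[0,t_1].
\end{equation}
The next lemma shows that finitely many conditions at time \(t_1\) improve both \eqref{B1} and \eqref{B2}.

\begin{lem}\label{improve}
Let \(T\) be sufficiently small. Assume \eqref{B1}, \eqref{B2} and
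\begin{equation}\label{terminal}
\Pi\phi(s_1)=0,\qquad v_\Sigma(t_1)=\kappa.
\end{equation}
Then for all \(t\in[0,t_1]\),
\begin{equation}\label{better}
\norm{\phi(s)}_q\le\frac12(T-t)^\eta,\qquad\Big|\frac u{\hat u}-1\Big|\le\frac14\ \text{ in }\overline\Omega,\qquad|\kappa-\kappa_0|\le\frac{\kappa_0}3.
\end{equation}
Moreover, in \(N_\delta\times[0,t_1]\) we have, with \(C\) independent of \(R\),
\begin{equation}\label{relative}
\Big|\frac u{\bar u}-1\Big|\le CR^{-a}+CR^a\min\{T,\rho^a\}^{3\eta/4}\quad\text{for all }R\ge R_0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{F} and \eqref{B2},
\[
\norm{F(s)}_q\le C\big(1+s^{-\frac a2}\big)(Te^{-s})^{3\eta/2}.
\]
The map \(s\mapsto\phi(s)\) is \(C^1\) into \(L^q\) and takes values in \(C_c^\infty\), so Duhamel's formula applies. With \eqref{terminal}, it gives
\begin{align*}
\Pi\phi(s)&=-\int_s^{s_1}S(s'-s)^{-1}\Pi F(s')\,ds',\\
(I-\Pi)\phi(s)&=S(s)(I-\Pi)\zeta+\int_0^sS(s-s')(I-\Pi)F(s')\,ds'.
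\end{align*}
By \eqref{dich} and \(a/2<1\), the first identity yields \(\norm{\Pi\phi(s)}_q\le C(Te^{-s})^{3\eta/2}\). Since \(\zeta\in\cZ\), it follows that \(\norm\zeta_q\le C\norm{\Pi\zeta}_q\le CT^{3\eta/2}\). The second identity then gives \(\norm{\phi(s)}_q\le C(T-t)^{3\eta/2}\). For small \(T\), this is the first inequality in \eqref{better}. The third follows from \eqref{delta} and from \eqref{v2} on \(\Sigma\), with \(t\to0\).

Next we prove \eqref{relative}. If \(|y|\le R\), then \eqref{interp} and \eqref{B2} give
\begin{equation}\label{core}
\Big|\frac u{\bar u}-1\Big|=\frac{|\phi|}U\le CR^a(T-t)^{3\eta/4},
\end{equation}
and \(T-t\le\min\{T,\rho^a\}\). If \(|y|>R\), let \(t'\in[0,t]\) be the first time at which \(r(x)\ge R\lambda(t')\). Then \(T-t'\le C(r/R)^a\), and \(\bar u(x,\cdot)\asymp r^{-a}\) on \([t',t]\). By \eqref{hat} and \eqref{g3},
\[
|(u-\bar u)(x,t)|\le|(u-\bar u)(x,t')|+CR^{-a}r^{-a}.
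\]
If \(t'=0\), the first term on the right vanishes by \eqref{u0}. Otherwise \(r=R\lambda(t')\), and \eqref{core} applies at time \(t'\). This proves \eqref{relative}.

Choosing first \(R\) large and then \(T\) small, we obtain the second inequality in \eqref{better} in \(N_\delta\). Outside \(N_\delta\) we have \(u_0=\hat u(\cdot,0)\), so \eqref{hat} and \eqref{g2} give \(|u-\hat u|\le C(T^\alpha+T)\). This completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm2} and~\ref{thm3}}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Fix \(T<\epsilon\) so small that \(T^\eta\le\epsilon_1\) and Lemma~\ref{improve} applies. Let
\[
\mathcal P=\{\zeta\in\cZ:\norm\zeta_q<T^\eta\}\times(\kappa_0/2,2\kappa_0).
\]
Given \(\bar t\in(0,T)\), let \(\mathcal O\) be the set of all \((\zeta,\kappa,t_1)\in\mathcal P\times[0,\bar t]\) such that \(t_1<T_{max}\) and \eqref{B1} and \eqref{B2} hold with strict inequalities. By Proposition~\ref{local}, \(\mathcal O\) is a bounded, relatively open subset of \(\cZ\times\R\times[0,\bar t]\). Its slice at \(t_1=0\) is \(\mathcal P\).

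At a point of \(\overline{\mathcal O}\), continuous dependence gives \(u\le2\hat u\) for \(t<\min\{t_1,T_{max}\}\). The blow-up criterion then shows that \(t_1<T_{max}\), and hence \eqref{B1} and \eqref{B2} hold. So the map
\[
\Phi(\zeta,\kappa,t_1)=\Big((\Pi|_{\cZ})^{-1}\Pi\phi(s_1),\ \kappa-v_\Sigma(t_1)\Big)\in\cZ\times\R
\]
is well defined and continuous on \(\overline{\mathcal O}\).

At \(t_1=0\) we have \(\Phi=(\zeta,\kappa-v_\Sigma(0))\). By \eqref{delta}, the linear homotopy from this map to \((\zeta,\kappa-\kappa_0)\) has no zero on \(\partial\mathcal P\). Thus \(\Phi(\cdot,\cdot,0)\) has Brouwer degree \(1\). By \eqref{better}, every zero of \(\Phi\) in \(\overline{\mathcal O}\) with \(t_1>0\) also belongs to \(\mathcal O\). Hence \(\Phi\) does not vanish on the relative boundary of \(\mathcal O\). By homotopy invariance with varying domain \cite[Chapter 2]{Lloyd}, the degree of \(\Phi(\cdot,\cdot,t_1)\) on the slice of \(\mathcal O\) at \(t_1\) is independent of \(t_1\). In particular, \(\Phi\) has a zero with \(t_1=\bar t\).

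Take \(\bar t_j\nearrow T\) and corresponding zeros \((\zeta_j,\kappa_j,\bar t_j)\). Along a subsequence, \((\zeta_j,\kappa_j)\to(\zeta,\kappa)\in\overline{\mathcal P}\). Let \(u_0\) be given by \eqref{u0} with these limiting parameters. It is smooth and positive, equals \(u^\circ\) outside \(N_{2\delta}\), and satisfies \eqref{delta}. By Proposition~\ref{local}, its solution obeys
\[
\tfrac12\hat u\le u\le2\hat u\quad\text{for }t<\min\{T,T_{max}\}.
\]
The upper bound gives \(T_{max}\ge T\), and the lower bound gives \(T_{max}\le T\). Now \eqref{thm3a} follows from \eqref{hat} and \eqref{g1}.

The estimates \eqref{v2} and \eqref{relative} are uniform in \(j\). They therefore hold for the limiting solution on \(N_\delta\times[0,T)\), with \(\kappa\) in place of \(v_\Sigma(t_1)\). Letting \(\rho\to0\) and then \(R\to\infty\) proves \eqref{thm3b}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
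If \(n\le6\), let \(\Sigma\) be any point of \(\Omega\). If \(n\ge7\) and \(\Omega=B_R(0)\), let \(d=2\) and \(\Sigma=\{|x|=R/2,\ x_n=0\}\). Apply Theorem~\ref{thm3} with \(p=1\), with the constant function \(u^\circ=\epsilon/(2|\Omega|)\), and with \(\epsilon/2\) in place of \(\epsilon\).
\end{proof}

\end{document}
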